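\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Gabs}{\mathrm{G}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The Malle conjecture with many local conditions]{On the Malle conjecture with an optimal number of local conditions}
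\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the group of a regular Galois extension of $k(T)$ of genus $g$, with $k$ a number field. We construct $y^{\alpha-\eps}$ Galois extensions of $k$ of group $G$ and discriminant at most $y$, where $\alpha=1/(g-1+|G|)$. If $G$ has a non-trivial normal $\ell$-subgroup for the least prime $\ell$ dividing $|G|$, then $\alpha$ can be taken to be Malle's exponent. The Frobenius classes can be prescribed at all large primes up to $c\log y\log\log\log y$ and at $c\log y$ further primes, which may form almost any set of primes below $(\log y)^{1+\eps}$. This number of primes is optimal up to the constant. For somewhat larger primes, specialization realizes every prescription whose expected number of solutions exceeds $y^\eps$. These results improve theorems of D\`ebes and Motte.
\end{abstract}

\maketitle

\section{Main results}

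Let $k$ be a number field and $G$ a non-trivial finite group. We look for many Galois extensions $E/k$ of group $G$, with discriminant of norm $\Nm d_{E/k}\le y$, whose Frobenius classes are imposed at many primes. Such a result is measured by the exponent of $y$ (\S\ref{ss:malle}) and by the number of primes. D\`ebes gave a result of this kind for all regular Galois groups (\S\ref{ss:earlier}). We improve it in both respects (\S\ref{ss:statement}). In particular the order of magnitude of the number of primes goes from $\log y/\log\log y$ to $\log y$, which is the largest possible (\S\ref{ss:local}). The method is outlined in \S\ref{ss:method}.

\subsection{The Malle conjecture}\label{ss:malle}
Let $N(G,y)$ be the number of Galois extensions $E/k$ of group $G$ with $\Nm d_{E/k}\le y$. For a prime $\ell$ put
$$a_\ell(G)=\frac{\ell}{(\ell-1)|G|},$$
and let $a(G)$ be its value at the least prime factor of $|G|$. Malle \cite{Mal} predicts that $y^{a(G)}\ll N(G,y)\ll y^{a(G)+\eps}$. This is known for abelian groups \cite{Wri} and for nilpotent groups \cite{KM}. Extending the central case treated in \cite{KM}, Alberts \cite{Alb} showed that $N(G,y)\gg y^{a_\ell(G)}$ if $G$ is a Galois group over $k$ with a non-trivial normal $\ell$-subgroup. He allows certain local conditions, which do not vary with $y$.

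\subsection{The specialization approach}\label{ss:earlier}
A \emph{regular realization} of $G$ over $k$ is a Galois extension $F/k(T)$ of group $G$ in which $k$ is algebraically closed. If there is one, $G$ is called a \emph{regular Galois group} over $k$. Let $\delta_F$ be the least degree of the discriminant of a polynomial in $k[T][Y]$, monic in $Y$, that defines $F$.

For $k=\Qq$ and $\delta>\delta_F$, D\`ebes \cite[Theorem 1.1]{Deb} obtains $y^{(1-1/|G|)/\delta}$ specializations of $F$ of group $G$ and discriminant at most $y$, with any given Frobenius classes at the primes $p_0<p\le(\log y)/\delta$. Motte \cite{Mot} extended this to all number fields, with the same exponent and a range of primes of the same order. A version with several parameters and no local conditions is in \cite{PTW}.

Without local conditions, the work of Dvornicich and Zannier on integer specializations \cite{DZ} removes the factor $1-1/|G|$; see also \cite{BL}, \cite{Kon}. For $G=\Zz/2\Zz$, $k=\Qq$ and $F$ of genus $g$, Stewart and Top \cite{ST} obtain the exponent $1/(g+1)$ from rational specializations. Granville \cite{Gra} conjectures that this is the true exponent for the set of specializations when $g\ge2$. Conditional upper bounds for general $G$ are in \cite{KL}.

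\subsection{Statement of the main results}\label{ss:statement}
As in \cite{Deb}, a \emph{Frobenius data} on a finite set $\Sigma$ of primes of $k$ is a family $\FF=(\FF_\fp)_{\fp\in\Sigma}$ of non-empty unions of conjugacy classes of $G$. Its density is $\chi(\FF)=\prod_\fp|\FF_\fp|/|G|$. Let $N(G,y,\FF)$ be the number of extensions counted by $N(G,y)$ which, for some identification of their group with $G$, are unramified with Frobenius in $\FF_\fp$ at every $\fp\in\Sigma$. Let $N_F(y,\FF)$ be the number of those which are specializations of $F/k(T)$.

For a regular realization $F$ of genus $g$ put
$$\alpha_F=\frac1{g-1+|G|}.$$
Let $\alpha(G)$ be the largest of the numbers $\alpha_F$, where $F$ runs over the regular realizations of $G$ over $k$, and of the numbers $a_\ell(G)$, where $\ell$ runs over the primes such that $G$ has a non-trivial normal $\ell$-subgroup.

Write $\cS(p_0,x)$ for the set of primes of $k$ above the rational primes in $(p_0,x]$, and $\PP(x,z)$ for the set of primes of $k$ of degree one with norm in $(x,z]$.

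\begin{theorem}\label{thm:main}
Let $G$ be a non-trivial regular Galois group over $k$. There is a constant $p_0$, and for every $\eps>0$ a constant $c>0$, such that the following holds for all large $y$. Let
$$x=c\log y\,\log\log\log y,\qquad (\log y)^{1+\eps}\le z\le y^c,\qquad 0\le s\le c\log y .$$
Then, for all but a proportion $y^{-c}$ of the $s$-element subsets $S$ of $\PP(x,z)$, every Frobenius data $\FF$ on $\cS(p_0,x)\cup S$ satisfies
$$N(G,y,\FF)\ge y^{\alpha(G)-\eps}.$$
\end{theorem}

If the primes of $S$ are allowed to be somewhat larger, the unspecified constant in the bound for $s$ can be replaced by the natural one.

\begin{theorem}\label{thm:threshold}
Let $F/k(T)$ be a regular realization of $G\ne\{1\}$. There is a constant $p_0$, and for every $\eps>0$ there are constants $A,c>0$, such that the following holds for all large $y$. Let
$$x=c\log y\,\log\log\log y,\qquad (\log y)^{A}\le z\le y^c,\qquad 0\le s\le(\log y)/\eps .$$
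Then, for all but a proportion $y^{-c}$ of the $s$-element subsets $S$ of $\PP(x,z)$, we have
$$N_F(y,\FF)\ge\chi(\FF)\,y^{\alpha_F-\eps}$$
for every Frobenius data $\FF$ on $\cS(p_0,x)\cup S$ such that the right-hand side is at least $1$. This covers all Frobenius data if
$$s\le(\alpha_F-2\eps)\,\frac{\log y}{\log|G|}.$$
\end{theorem}

We have $\alpha_F\ge1/\delta_F$, and $\alpha_F\ge2/\delta_F$ if $\infty$ is not a branch point (lemma \ref{lem:exponent}). So the case $s=0$, in which there is no exceptional set, already contains the bounds of D\`ebes and Motte. For $G=\Zz/2\Zz$, $\alpha_F$ is the exponent in Granville's conjecture.

If $F$ has $r$ branch points, then $\alpha_F>2/(r|G|)\ge a(G)/r$, whereas the general value of $\delta$ provided in \cite{Deb} is $3r|G|^3\log|G|$. For example, Thompson's realization of the Monster over $\Qq$ has ramification indices $2,3,29$ (see \cite{Ser}) and gives $\alpha_F=\frac{174}{371}\,a(G)$. By Riemann's existence theorem, both theorems apply to every non-trivial finite group over every number field containing a suitable one.

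If $G$ has a non-trivial solvable normal subgroup, then $\alpha(G)>a(G)/2$. If $G$ has a non-trivial normal $\ell$-subgroup for the least prime $\ell$ dividing $|G|$, theorem \ref{thm:main} reaches Malle's exponent.

\subsection{On the local conditions}\label{ss:local}
(a) The bound $s\le c\log y$ is optimal up to the value of $c$, for every $G$ and every set of primes. Indeed the $2^s$ data on $S$ with each $\FF_\fp$ equal to $\{1\}$ or $G\setminus\{1\}$ exclude one another. If all of them occur, then $2^s\le N(G,y)\ll y^{(|G|+2)/4}$ by \cite{Sch}. The bound $z\ge(\log y)^{1+\eps}$ is optimal up to $\eps$, since only $o(\log y)$ primes have norm below $\log y$.

(b) The constant $\alpha_F/\log|G|$ of theorem \ref{thm:threshold} is the point where the expected number of fields totally split on $S$, among $y^{\alpha_F}$ fields, drops below $1$. It cannot be increased in general. The groups $\Zz/2\Zz$ and $\Zz/3\Zz$ have realizations of genus $0$, for which $N(G,y)=y^{\alpha_F+o(1)}$ by \cite{Wri}. For these groups, all data on $S$ can occur only if $|G|^s\le2N(G,y)$.

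(c) The ideal statement would have Malle's exponent for every regular $G$, and would allow the first $c\log y$ primes beyond $p_0$, that is, all primes up to a multiple of $\log y\log\log y$. We prove neither. Our sets of $c\log y$ primes are typical ones, and on initial segments we only reach $c\log y\log\log\log y$. For particular groups, such as the symmetric groups \cite{BSW}, larger exponents than $\alpha(G)$ are known in the absence of local conditions.

\subsection{Role of the ramified part}\label{ss:method}
We specialize $F$ at about $X=y^{\alpha_F}$ points of $\Pp^1(k)$. In \cite{Deb} the specializations are told apart by counting points on twisted covers. We use their ramified primes, following the idea of \cite{DZ} and \cite{ST}. In \S\ref{sec:ram} we show that, with a power saving in the number of exceptions, the ramified part of every non-trivial Galois subextension of a specialization has norm at least $X^{1-\eta}$. This bounds the multiplicity of each field, and also the number of tuples of fields that fail to be linearly disjoint.

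In \S\ref{sec:proof} the indicator function of the local conditions is expanded over the subsets $U$ of $S$. Three ranges appear.
\begin{itemize}
\item For small $U$ we use Heath-Brown's $q$-analogue of the van der Corput method \cite{HB}. Graham and Ringrose \cite{GR} applied it in this range to characters, and Pomerance and Shparlinski \cite{PS} deduced the equidistribution of pseudosquares.
\item For $|U|$ up to a small multiple of $\log y$, the average over $U$ is an elementary symmetric function, and we obtain a power saving. This suffices for theorem \ref{thm:main}.
\item For larger $U$ we estimate a high moment. We combine the count of dependent tuples with a large sieve for monomial Artin characters, which is a variant of one due to Lemke Oliver and Smith \cite{LOS}.
\end{itemize}
In \S\ref{sec:twist} we twist by cocycles as in \cite{KM} and \cite{Alb}, uniformly in the extension being twisted. We begin in \S\ref{sec:spec} with the precise form of the results.

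\section{The specialization version of the results}\label{sec:spec}

\subsection{Basics}\label{ss:basics}
Let $\OO$ be the ring of integers of $k$ and $D=[k:\Qq]$. A $\Zz$-basis of $\OO$ identifies $\OO^n$ with $\Zz^{nD}$, and $\|\cdot\|$ denotes the sup norm. The \emph{box of side $M$} consists of the vectors with all coordinates in $\{1,\dots,M\}$. Averages are denoted by $\Ee$.

Fix a regular realization $F/k(T)$ of $G$, of genus $g$. Its $r$ branch points are the zeros of $\Phi=\prod_j\Phi_j$, where the $\Phi_j$ are pairwise non-proportional binary forms over $\OO$, irreducible over $k$. Let $\sigma_j\in G$ generate a geometric inertia group above a zero of $\Phi_j$, and let $e_j$ be its order. For $v=(a,b)\in\OO^2$ with $\Phi(v)\ne0$, let $\phi_v:\Gabs_k\to G$ be the specialization morphism at $(a:b)$, and let $F_v$ be the field it cuts out. Here $\Gabs_k$ is the absolute Galois group, and $\phi_v$ is defined up to conjugation.

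Call a prime $\fp$ \emph{good} if its residue characteristic exceeds a constant $p_1$, which depends only on $F/k(T)$ and will be enlarged finitely many times. For good $\fp$ we have the following facts of Grothendieck and Beckmann; see \cite[Proposition 4.2]{Bec} and \cite{DG}.
\begin{itemize}
\item[(B1)] We have $\fp\nmid|G|$, and $\Phi$ has $r$ distinct zeros modulo $\fp$. The cover extends to a $G$-torsor over the complement of $\Phi=0$ in $\Pp^1_{\OO_\fp}$, with geometrically connected special fibre. So if $\fp\nmid\Phi(v)$, then $\phi_v$ is unramified at $\fp$, and its Frobenius class $\Fr_\fp(v)$ is that of the special fibre at $v\bmod\fp$.
\item[(B2)] If $v\not\equiv0\bmod\fp$ and $\fp$ divides $\Phi_j(v)$ to the exact order $n\ge1$, the image under $\phi_v$ of inertia at $\fp$ is conjugate to $\langle\sigma_j^n\rangle$.
\end{itemize}
We use Weil's theorem in the following form.
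\begin{itemize}
\item[(W)] Let $Y\subset\Pp^1_{\mathbb F_Q}$ be the complement of $n\geq1$ geometric points. Suppose $Y$ carries a geometrically connected torsor under a group of order prime to $Q$. Then $|\sum_{t\in Y(\mathbb F_Q)}\psi(\Fr\,t)|\le n\psi(1)\sqrt Q$ for each non-trivial irreducible character $\psi$ of that group.
\end{itemize}

For a good prime $\fp$ and a non-empty union $\CC$ of conjugacy classes, put
$$A_{\fp,\CC}=\{v\in(\OO/\fp)^2:\ \Phi(v)\ne0,\ \Fr_\fp(v)\subset\CC\}.$$
By (W) its density is $\delta_{\fp,\CC}=(1+O(\Nm\fp^{-1/2}))|\CC|/|G|$. We may assume that $\delta_{\fp,\CC}\geq1/K$, where $K=2|G|$. Define
$$f_{\fp,\CC}=\delta_{\fp,\CC}^{-1}\mathbf 1_{A_{\fp,\CC}}-1,\qquad \theta_\CC=\frac{|G|}{|\CC|}\mathbf 1_\CC-1 .$$
These functions have mean zero on $(\OO/\fp)^2$ and on $G$ respectively. Moreover $|f_{\fp,\CC}|\le K$ and
\begin{equation}\label{eq:ftheta}
f_{\fp,\CC}(v)=\theta_\CC(\Fr_\fp(v))+O(\Nm\fp^{-1/2})\qquad\text{if }\fp\nmid\Phi(v).
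\end{equation}

\subsection{The exponent $\alpha_F$}

\begin{lemma}\label{lem:exponent}
{\rm(a)} If $\Phi(v)\ne0$, then $\Nm d_{F_v/k}\ll\|v\|^{2D/\alpha_F}$.

{\rm(b)} We have $\alpha_F>2/(r|G|)$ and $\alpha_F\ge1/\delta_F$. If $\infty$ is not a branch point, then $\alpha_F\ge2/\delta_F$.
\end{lemma}

\begin{proof}
By the Riemann--Hurwitz formula,
$$R:=\sum_j|G|(1-1/e_j)\deg\Phi_j=2g-2+2|G|=2/\alpha_F .$$

(a) Let $\fp$ be a good prime ramified in $F_v$. Apply (B1) and (B2) to an integral vector proportional to $v$ and non-zero modulo $\fp$. This gives an index $j$ such that $\fp\mid\Phi_j(v)$ and the ramification is tame of index at most $e_j$. The primes that are not good contribute a bounded factor. Hence
$$\Nm d_{F_v/k}\ll\prod_j|\Nm\Phi_j(v)|^{|G|(1-1/e_j)}\ll\|v\|^{DR}.$$

(b) Clearly $R<r|G|$. The discriminant of a monic defining polynomial is a multiple of the discriminant of $F$ over $k[T]$. So $\delta_F$ is at least the contribution of the finite branch points to $R$. The point $\infty$ contributes at most $|G|-1\le R/2$.
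\end{proof}

\subsection{The specialization result}

\subsubsection{Data}
Fix $0<\eta<1/100$. For a large integer $B$, let $\Omega$ be the box of side $B$ in $\OO^2$, and put
$$X=|\Omega|=B^{2D},\qquad L=\log B .$$
The parameters $x,z,s$ will satisfy
\begin{equation}\label{eq:range}
L\le x\le\tfrac1{40}L\log\log L,\qquad L^{1+\eta}\le z\le B^{1/16},\qquad 0\le s\le L/\eta .
\end{equation}
Put $\cS=\cS(p_1,x)$, $\PP=\PP(x,z)$ and $P=|\PP|$. Then $|\cS|\ll L\log\log L/\log L$ and $P\gg z/\log z$. In \S\S\ref{sec:ram}--\ref{sec:proof}, implied constants may depend on $F/k(T)$, on $\eta$ and on parameters declared fixed. The symbol $o(1)$ refers to $B\to\infty$, uniformly in everything else.

We say that $v\in\Omega$ \emph{realizes} $\FF$ if $v\bmod\fp$ lies in $A_{\fp,\FF_\fp}$ for every prime $\fp$ of the data. Let $n(B,\FF)$ be the number of distinct fields $F_v$ such that $v\in\Omega$ realizes $\FF$ and $\phi_v$ is onto.

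\subsubsection{Statements}

\begin{theorem}\label{thm:spec}
There are constants $A,c>0$, depending on $F/k(T)$ and $\eta$, such that for large $B$, under \eqref{eq:range}, the following hold for all but a proportion $B^{-c}$ of the $s$-element subsets $S$ of $\PP$.

{\rm(a)} If $s\le cL$, then $n(B,\FF)\ge X^{1-2\eta}$ for every data $\FF$ on $\cS\cup S$.

{\rm(b)} If $z\ge L^A$, then $n(B,\FF)\ge\chi(\FF)X^{1-2\eta}$ for every data $\FF$ on $\cS\cup S$ with $\chi(\FF)\ge X^{3\eta-1}$.
\end{theorem}

\begin{proposition}\label{prop:twist}
Suppose that $G$ has a non-trivial normal $\ell$-subgroup. There is a constant $C=C(k,G)$ such that the following holds for every small $\eta>0$ and all large $y$. Let $\phi:\Gabs_k\to G$ cut out a field $E$ with $\Nm d_{E/k}\le y^\eta$. Let $\Sigma$ be a set of at most $\eta\log y$ primes, unramified in $E$, whose Frobenius classes include every conjugacy class of $G$. Then at least $y^{a_\ell(G)-C\eta}$ fields $E'$ with $\Nm d_{E'/k}\le y$ are cut out by epimorphisms $\Gabs_k\to G$ that are unramified on $\Sigma$ and have the same Frobenius classes there as $\phi$.
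\end{proposition}

\subsubsection{Deduction of theorems \ref{thm:main} and \ref{thm:threshold}}
For theorem \ref{thm:main} take $F$ of least genus. Choose $p_0$ so that $\cS(p_1,p_0)$ has at least $|G|$ elements, and take $\eta$ small in terms of $\eps$ and $F/k(T)$.

By lemma \ref{lem:exponent} we can choose $B$ with $X\asymp y^{\alpha_F}$ such that $\Nm d_{F_v/k}\le y$ for all $v\in\Omega$ with $\Phi(v)\neq0$. Then $L\asymp\log y$ and $L\le\log y$, so the hypotheses of theorem \ref{thm:spec} hold when the constant $c$ of \S\ref{ss:statement} is small. Extend the given data by $\FF_\fp=G$ on $\cS(p_1,p_0)$. Part (b) gives theorem \ref{thm:threshold}, whose last assertion follows from $|G|^{|\cS|}=y^{o(1)}$. Part (a) gives theorem \ref{thm:main} when $\alpha(G)=\alpha_F$.

Suppose now that $\alpha(G)=a_\ell(G)$, where $G$ has a non-trivial normal $\ell$-subgroup. Choose $B$ as above, with $y^\eta$ in place of $y$. Extend the data to $\cS(p_1,p_0)$ by single conjugacy classes, in such a way that every class occurs. For $c$ small in terms of $\eta$, and $S$ outside the exceptional set, part (a) provides a morphism $\phi=\phi_v$ that satisfies the extended data and has discriminant of norm at most $y^\eta$. The set $\Sigma=\cS\cup S$ has at most $\eta\log y$ elements, and proposition \ref{prop:twist} gives the result. \qed

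\section{The ramified part of a specialization}\label{sec:ram}

\subsection{A moment inequality}

\begin{lemma}\label{lem:moment}
Fix $n\ge1$ and $\delta>0$, and let $v$ be uniformly distributed in the box of side $M$ in $\OO^n$.

{\rm(a)} For each of $P'$ primes $\fp$ of norm at most $z'$, let $a_\fp:(\OO/\fp)^n\to[-1,1]$ have mean zero. If $d\geq 2$ is even, $z'^{\,d}\le M^{1/4}$ and $\tau>0$, then
$$\mathrm{Prob}\Bigl(\Bigl|\sum_\fp a_\fp(v)\Bigr|\ge\tau P'\Bigr)\ll\tau^{-d}\bigl((2d/P')^{d/2}+M^{-3/4}\bigr).$$

{\rm(b)} Suppose that, for each of at least $(\log M)^2$ primes $\fp$ of norm at most $(\log M)^3$, a subset of $(\OO/\fp)^n$ of density at least $\delta$ is given. Then $v$ avoids all these subsets with probability $O(M^{-1/25})$.
\end{lemma}

\begin{proof}
(a) Expand the $d$-th moment. Each product of $d$ functions $a_\fp$ has a period at most $M^{1/4}$, so its average is its complete average plus $O(M^{-3/4})$. The complete average vanishes if some prime occurs only once. The other $d$-tuples involve at most $d/2$ primes, and there are at most $(2dP')^{d/2}$ of them. Now use Markov's inequality.

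(b) Apply (a) to the indicator functions minus their means, with $\tau=\delta$, $z'=(\log M)^3$ and $d\sim\log M/(12\log\log M)$. The bound is at most $M^{-1/24+o(1)}$.
\end{proof}

\subsection{Lines and lattices}\label{ss:lattices}
For a normal subgroup $H\ne G$ of $G$, let $\fm_H(v)$ be the product of the good primes whose inertia is not mapped into $H$ by $\phi_v$. We call $\fm(v)=\fm_{\{1\}}(v)$ the \emph{ramified part} of $F_v$. These ideals depend only on the line $kv$, and $\fm_H(v)\mid\fm(v)\mid\Phi(v)$.

For a line $t\subset k^2$, let $v(t)$ be a shortest non-zero vector of $t\cap\OO^2$, and put $\|t\|=\|v(t)\|$. Let $\mathfrak c$ be the ideal generated by the coordinates of $v(t)$. By Minkowski's theorem, $\mathfrak c^{-1}$ has a non-zero element whose conjugates are all $O(\Nm\mathfrak c^{-1/D})$. The minimality of $v(t)$ then forces $\Nm\mathfrak c\ll1$. After enlarging $p_1$, the vector $v(t)$ is therefore non-zero modulo every good prime.

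Let $\fm$ be a squarefree product of good primes. Choose a zero of $\Phi$ in $\Pp^1(\OO/\fp)$ for each $\fp\mid\fm$. The vectors that reduce into the chosen lines form a submodule of $\OO^2$ of index $\Nm\fm$, which we call an \emph{$\fm$-lattice}. There are at most $r^{\omega(\fm)}$ of them, where $\omega$ counts prime factors. If $\fm\mid\fm(v)$, then $kv\cap\OO^2$ lies in an $\fm$-lattice. We use two standard counts.
\begin{itemize}
\item[(L1)] If a submodule $\Gamma\subset\OO^2$ contains two non-proportional vectors of norm $O(B)$, it contains $O(X/[\OO^2:\Gamma])$ vectors of norm $O(B)$. Indeed all its $2D$ successive minima are $O(B)$.
\item[(L2)] A line $t$ contains $O((B/\|t\|)^D)$ vectors of $\Omega$, since these are $\|t\|$-separated in a real space of dimension $D$.
\end{itemize}

\subsection{The ramified part is usually large}
Put $c_1=\eta/(120D)$.

\begin{proposition}\label{prop:ram}
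For large $B$ there is a set $\Omega'\subset\Omega$ with $|\Omega\setminus\Omega'|\le X^{1-c_1}$ and the following properties.

{\rm(a)} For $v\in\Omega'$ we have $\Phi(v)\ne0$, the morphism $\phi_v$ is onto, and $\Nm\fm_H(v)\ge X^{1-\eta}$ for every normal subgroup $H\ne G$.

{\rm(b)} Let $\fa\ne0$ be an ideal of norm $X^{O(1)}$, and let $0\le\vartheta\le1-\eta$. Then at most $X^{1-\vartheta+o(1)}$ vectors $v\in\Omega'$ satisfy $\Nm\gcd(\fm(v),\fa)\ge X^\vartheta$.

{\rm(c)} A given field equals $F_v$ for at most $X^{\eta+o(1)}$ vectors $v\in\Omega'$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Fix $H$. We show that at most $XB^{-\eta/26}$ lines $t$ satisfy
\begin{equation}\label{eq:badlines}
\|t\|\le B,\qquad\Phi(v(t))\ne0,\qquad\Nm\fm_H(v(t))<X^{1-\eta}.
\end{equation}
Fix $\fm$ with $\Nm\fm<X^{1-\eta}$ and an $\fm$-lattice $\Gamma$. By Minkowski's theorem, $\Gamma$ contains a vector $v_1\ne0$ with $\|v_1\|\le B^{1-\eta}$. The non-trivial regular extension $F^H/k(T)$ has at least two branch points, and they are the zeros of the $\Phi_j$ with $\sigma_j\notin H$. A form $\Phi_j$ that vanishes at $v_1$ is linear. So we can choose $j$ with $\sigma_j\notin H$ and $\Phi_j(v_1)\ne0$. Let $e\ge2$ be the order of $\sigma_j$ in $G/H$.

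Consider the vectors $v=v(t)$ that lie in $\Gamma$, are not proportional to $v_1$, and satisfy \eqref{eq:badlines} with $\fm_H(v)=\fm$. By (B2), the valuation of $\Phi_j(v)$ is divisible by $e$ at every good prime not dividing $\fm$. Hence $\Phi_j(v)$ lies in one of $O(e^{\omega(\fm)})=X^{o(1)}$ classes of $k^\times/k^{\times e}$. Let $Z\neq\emptyset$ be the set of these $v$ belonging to one class, and let $\lambda=\Phi_j(v_0)$ for some $v_0\in Z$.

Put $M=\lfloor B^\eta\rfloor$. For $v\in Z$ and $n$ in the box of side $M$ in $\OO$, the vector $v'=v-nv_1$ lies in $\Gamma$, has norm $O(B)$ and is not proportional to $v_1$. By (L1) there are $O(X/\Nm\fm)$ such $v'$. Fix one of them. The non-zero element $\lambda\Phi_j(v_1)\det(v_1,v')$ of $\OO$ has $O(L)$ prime factors. Modulo any other good prime $\fp$, the polynomial $n\mapsto\Phi_j(v'+nv_1)/\lambda$ is non-constant and separable. If moreover $\Nm\fp\equiv1\bmod e$ and $\Nm\fp$ is large, (W) shows that its value is not an $e$-th power for at least a third of the residues $n$.

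More than $(\log M)^2$ such primes have norm at most $(\log M)^3$. By lemma \ref{lem:moment}(b), we have $v'+nv_1\in Z$ for only $O(M^{D-1/25})$ values of $n$. Counting the pairs $(v,n)$ gives
$$|Z|\ll M^{-1/25}X/\Nm\fm .$$
Sum over the classes, the lattices and the ideals $\fm$, and add the line $kv_1$ for each lattice. The total is at most $X^{1+o(1)}B^{-\eta/25}+X^{1-\eta+o(1)}$, which proves the claim.

\emph{Step 2.} We remove three sets from $\Omega$.

First remove the $v$ such that $\Phi(v)=0$ or $\phi_v$ is not onto. A proper subgroup of $G$ misses some conjugacy class $\CC$, by Jordan's lemma. So each such $v$ avoids all the sets $A_{\fp,\CC}$ for some $\CC$. By lemma \ref{lem:moment}(b) there are $O(XB^{-1/25})$ of them.

Next remove the vectors on lines with $\|t\|<B^{1-\eta/(50D)}$. Summing (L2) over the possible vectors $v(t)$ shows that there are $O(XB^{-\eta/50})$ of them. Each remaining line contains $O(B^{\eta/50})$ vectors of $\Omega$.

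Finally remove the remaining lines that satisfy \eqref{eq:badlines} for some $H$. They contain $O(XB^{\eta/50-\eta/26})$ vectors. In all we have removed at most $XB^{-\eta/60}=X^{1-c_1}$ vectors, and the resulting set $\Omega'$ satisfies (a).

\emph{Step 3.} In (b), the divisor bound leaves $X^{o(1)}$ choices for $\fm=\gcd(\fm(v),\fa)$ and for an $\fm$-lattice containing $v$. The vectors of $\Omega'$ in this lattice either lie on one line or are counted by (L1). Their number is therefore $O(B^{\eta/50}+X/\Nm\fm)=O(X^{1-\vartheta})$. For (c), apply (b) with $\vartheta=1-\eta$ and with $\fa$ the ramified part of the field.
\end{proof}

\section{Proof of theorem \ref{thm:spec}}\label{sec:proof}

Given a data $\FF$ on $\cS\cup S$, write $f_\fp=f_{\fp,\FF_\fp}$ and $f_U=\prod_{\fp\in U}f_\fp$. Put
$$W_0=\prod_{\fp\in\cS}(1+f_\fp),\qquad W=\prod_{\fp\in S}(1+f_\fp)=\sum_{U\subset S}f_U .$$
The function $W_0W$ is non-negative and supported on the vectors that realize $\FF$. Since $|\cS|=o(L)$, we have $0\le W_0\le B^{o(1)}$, and there are $B^{o(1)}$ data on $\cS$. For $C>0$ and $0<\gamma\le1$ we have
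\begin{equation}\label{eq:binom}
\sum_{j\le\gamma L}\binom sjC^j\le\gamma^{-\gamma L}(1+C\gamma)^s\le B^{\gamma\log(1/\gamma)+C\gamma/\eta}.
\end{equation}
The last exponent tends to $0$ with $\gamma$.

\subsection{First part: the terms with few primes}

\subsubsection{Local stage}
For a function $u$ on a finite abelian group and $\kappa\ge1$, the Gowers seminorm is defined by
$$\|u\|_{\kappa}^{2^\kappa}=\Ee_{v,h_1,\dots,h_\kappa}\prod_{\omega\in\{0,1\}^\kappa}u_\omega(v+\omega_1h_1+\dots+\omega_\kappa h_\kappa),$$
where $u_\omega$ is $u$ or $\bar u$ according to the parity of $\sum\omega_i$. It satisfies the triangle inequality \cite[\S11.1]{TV}. It is multiplicative on direct products and is unchanged by pull-back along a surjective homomorphism.

\begin{lemma}\label{lem:gowers}
We have $\|f_{\fp,\CC}\|_\kappa\ll\Nm\fp^{-1/2^{\kappa+1}}$, uniformly in $\kappa\ge1$.
\end{lemma}

\begin{proof}
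Put $Q=\Nm\fp$, and extend functions of $\Fr_\fp(v)$ by zero on $\Phi=0$. By \eqref{eq:ftheta}, the difference $f_{\fp,\CC}-\theta_\CC\circ\Fr_\fp$ is bounded and has mean modulus $O(Q^{-1/2})$. It therefore satisfies the stated bound. It remains to treat $\psi\circ\Fr_\fp$ for a non-trivial irreducible character $\psi$ of $G$.

Write $v=(a,b)$ and $v+\sum\omega_ih_i=(a+a_\omega,b_\omega)$, and fix all variables except $a$. Let $T_\omega$ be the set of the points $b_\omega t-a_\omega$, where $t$ runs over the finite zeros of $\Phi$ modulo $\fp$. Outside a proportion $(2^\kappa+4^\kappa r^2)/Q$ of the choices, every $b_\omega$ is non-zero and the sets $T_\omega$ are pairwise disjoint. Assume that this is the case.

Pull back the special fibre of the cover along each map $a\mapsto(a+a_\omega)/b_\omega$, and form the product. This is a $G^{2^\kappa}$-torsor over $\mathbb A^1\setminus\bigcup T_\omega$. The inertia groups above $T_\omega$ lie in the factor of index $\omega$. They generate that factor, because the affine line has no non-trivial geometrically connected \'etale Galois cover of degree prime to $Q$. So the torsor is geometrically connected. Applying (W) to $\bigotimes_\omega\psi_\omega$ bounds the average over $a$ by $(2^\kappa r+1)\psi(1)^{2^\kappa}Q^{-1/2}$. Hence $\|\psi\circ\Fr_\fp\|_\kappa^{2^\kappa}\le C^{2^\kappa}Q^{-1/2}$ for a constant $C$.
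\end{proof}

\subsubsection{Globalization}

\begin{lemma}\label{lem:vdc}
Let $\kappa\ge1$, and let $q_0,\dots,q_\kappa\le B^{1/4}$ be pairwise coprime positive integers. Let $u_i$ be a function on $(\OO/q_i\OO)^2$ with $|u_i|\le1$. Then
$$|\Ee_{v\in\Omega}\,u_0(v)\cdots u_\kappa(v)|\le\|u_0\|_\kappa+O(\kappa B^{-1/2}).$$
\end{lemma}

\begin{proof}
Replace $v$ by $v+q_1h_1+\dots+q_\kappa h_\kappa$, and average each $h_i$ over the box of side $q_0$. This changes the average by $O(\kappa B^{-1/2})$. Now fix $v$. For $i\ge1$ the factor $u_i$ does not depend on $h_i$, so it is removed by a Cauchy--Schwarz inequality that doubles the variable $h_i$. After $\kappa$ such steps, the $2^\kappa$-th power of the modulus of the average over the $h_i$ is at most
$$\Ee_{h_i^{(0)},h_i^{(1)}}\prod_\omega(u_0)_\omega\Bigl(v+\sum_iq_ih_i^{(\omega_i)}\Bigr).$$
This equals $\|u_0\|_\kappa^{2^\kappa}$, since each $q_ih_i$ is uniformly distributed modulo $q_0$.
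\end{proof}

\begin{lemma}\label{lem:sym}
Let $a_\fp\in[-1,1]$ for $\fp\in\PP$, let $\mu=|\sum_\fp a_\fp|$, and let $1\le j\le P$. The average of $\prod_{\fp\in U}a_\fp$ over the $j$-element subsets $U$ of $\PP$ has modulus at most $5^j\bigl(\mu/P+\sqrt{j/P}\,\bigr)^j$.
\end{lemma}

\begin{proof}
The sum over $U$ is the coefficient of $\zeta^j$ in $\prod_\fp(1+a_\fp\zeta)$. We have $|1+a_\fp\zeta|^2\le\exp(2a_\fp\operatorname{Re}\zeta+|\zeta|^2)$. So the product has modulus at most $e^{3j/2}$ on the circle $|\zeta|=j/(\mu+\sqrt{jP})$. Conclude with Cauchy's inequality and $\binom Pj\ge(P/j)^j$.
\end{proof}

\begin{proposition}\label{prop:low}
Let $\gamma>0$ be fixed and small enough. For all but a proportion $B^{-\eta/400}$ of the $s$-element subsets $S$ of $\PP$, every data on $\cS\cup S$ satisfies
$$\sum_{U\subset S,\ |U|\le\gamma L}\Ee_{v\in\Omega}\,W_0(v)f_U(v)=1+o(1).$$
\end{proposition}

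\begin{proof}
Let $d$ be the largest even integer with $z^d\le B^{1/4}$. By \eqref{eq:range} we have $z^d>B^{1/8}$ and $d\le L/\log L$.

\emph{The terms with $|U|\le d$.} Here $S$ is arbitrary. Expanding $W_0$ gives the term $1$ and the terms $\Ee f_V$, where $V=U_0\cup U\ne\emptyset$ and $U_0\subset\cS$. Let $q$ be the product of the rational primes below $V$, so that $q\le4^xB^{1/4}$. If $q\le B^{1/4}$, then $\Ee f_V\ll K^{|V|}B^{-3/4}$, because the complete average is zero.

Otherwise, group the prime factors of $q$, which are at most $B^{1/16}$, so as to write $q=q_0\cdots q_\kappa$ with $\kappa\ge1$, with all $q_i\le B^{1/4}$, and with $q_i\ge B^{1/8}$ for $i<\kappa$. Then $\kappa\le16x/L+2$, whence $2^{\kappa+1}\le8\sqrt{\log L}$. Apply lemma \ref{lem:vdc}, taking for $u_i$ the product of the $f_\fp/K$ over the $\fp\in V$ that divide $q_i$. With lemma \ref{lem:gowers} we obtain, in both cases,
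$$\Ee f_V\ll C^{|V|}\exp\Bigl(-\frac L{64\sqrt{\log L}}\Bigr)$$
for a constant $C$. By \eqref{eq:binom} with $1/\log L$ in place of $\gamma$, and by the bound for $|\cS|$, the sum of $C^{|V|}$ over these $V$ is $\exp(O(L\log\log L/\log L))$. So the terms with $|U|\le d$ add up to $1+o(1)$.

\emph{The terms with $d<|U|\le\gamma L$.} Fix the data on $\cS$. Put $K'=2^{|G|}K^2$ and
$$a_\fp(v,v')=\frac1{K'}\sum_\CC f_{\fp,\CC}(v)f_{\fp,\CC}(v').$$
This function on $(\OO/\fp)^4$ has mean zero and takes values in $[-1,1]$. For $U\subset\PP$, summing over all the data on $U$ gives
$$\Delta(U):=\sum_{(\FF_\fp)_{\fp\in U}}|\Ee\,W_0f_U|^2=K'^{\,|U|}\,\Ee_{v,v'\in\Omega}\,W_0(v)W_0(v')\prod_{\fp\in U}a_\fp(v,v').$$
Let $\tau=z^{-\eta/12}$, so that $\tau^d\le B^{-\eta/96}$. As $L\le z^{1-\eta/2}$, we have $2L/P\le\tau^4$ for large $B$. By lemma \ref{lem:moment}(a), the pairs $(v,v')$ with $|\sum_{\fp\in\PP}a_\fp(v,v')|\ge\tau P$ form a proportion $O(\tau^d)$. For the other pairs, and for $d<j\le L$, lemma \ref{lem:sym} bounds the average of $\prod_{\fp\in U}a_\fp$ over $|U|=j$ by $(10\tau)^j\le10^j\tau^d$. Therefore
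$$\Ee_{|U|=j}\,\Delta(U)\le(10K')^jB^{-\eta/96+o(1)}.$$

For every data on $S$, the terms under consideration contribute at most $\sum_U\Delta(U)^{1/2}$ in modulus. Add this bound over the data on $\cS$, and average over $S$. A random $j$-element subset of a random $S$ is a uniformly random $j$-element subset of $\PP$. So the result is at most
$$B^{-\eta/192+o(1)}\sum_{j\le\gamma L}\binom sj(10K')^{j/2}\le B^{-\eta/200},$$
by \eqref{eq:binom}, if $\gamma$ is small. Markov's inequality finishes the proof.
\end{proof}

From now on we fix $\gamma$ as in proposition \ref{prop:low}, and so small that, by \eqref{eq:binom},
\begin{equation}\label{eq:Theta}
\Theta:=\sum_{j\le\gamma L}\binom sjK^j\le X^{c_1/2}.
\end{equation}

\subsubsection{Proof of theorem \ref{thm:spec}(a)}
Let $s\le\gamma L$, and let $S$ be as in proposition \ref{prop:low}. Then $\Ee\,W_0W=1+o(1)$, while $W_0W\le B^{o(1)}K^s\le X^{c_1/2+o(1)}$. So at least $X^{1-c_1/2-o(1)}$ vectors realize $\FF$. By proposition \ref{prop:ram}, all but $X^{1-c_1}$ of them lie in $\Omega'$, and these give at least $X^{1-c_1/2-\eta-o(1)}\geq X^{1-2\eta}$ distinct fields of group $G$. \qed

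\subsection{Second part: independence of the specializations}

\subsubsection{A large sieve}
The next lemma is a form of Linnik's argument (see \cite{DK}). The use of monomial characters, which makes it unconditional, is taken from \cite{LOS}.

\begin{lemma}\label{lem:sieve}
Fix $n,C\ge1$. There is a constant $A$ such that the following holds for large $B$ and $z\ge L^A$. Let $\Psi$ be a set of at most $B^C$ pairwise orthogonal Artin characters of $\Gabs_k$ of degree at most $n$. Suppose that each $\psi\in\Psi$ is a sum of monomial characters of a group $\Gal(E_\psi/k)$ of order at most $n$, with $\Nm d_{E_\psi/k}\le B^C$. Let $\psi(\fp)$ be the value of $\psi$ at the Frobenius if $\fp$ is unramified in $E_\psi$, and $0$ otherwise. If
\begin{equation}\label{eq:exceptional}
\Bigl|\sum_{\fp\in\PP}\psi(\fp)\Bigr|\ge P/L
\end{equation}
for all $\psi\in\Psi$, then $|\Psi|\le X^{\eta/2}$.
\end{lemma}

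\begin{proof}
The implied constants in this proof do not depend on $A$. Let $b_\psi$ be the completely multiplicative function on ideals with $b_\psi(\fp)=\psi(\fp)$ if $\Nm\fp>4n^4$, and $b_\psi(\fp)=0$ otherwise. For $Y\ge3$ put
$$J(\psi,\psi')=\sum_\fn b_\psi(\fn)\overline{b_{\psi'}(\fn)}\,e^{-\Nm\fn/Y}.$$
Comparison with the Euler product at $1+1/\log Y$ gives $J(\psi,\psi)\ll Y(\log Y)^{n^2}$.

Let $\psi\ne\psi'$. The series $\sum b_\psi(\fn)\overline{b_{\psi'}(\fn)}\Nm\fn^{-w}$ is the Artin $L$-function of $\psi\overline{\psi'}$ times an Euler product. In $\operatorname{Re}w\ge3/4$ the factors of that product are holomorphic and are $1+O(\Nm\fp^{-3/2})$, except for $O(L)$ factors which are $O(1)$. So the product is $B^{O(1)}$ there.

By Mackey's formula, $\psi\overline{\psi'}$ is a sum of characters induced from linear characters. None of these linear characters is trivial, by orthogonality. The $L$-function is thus a product of entire Hecke $L$-functions, and is $\ll(B(2+|w|))^{O(1)}$ in this half-plane by convexity. Mellin inversion, with the contour moved to $\operatorname{Re}w=3/4$, gives $J(\psi,\psi')\ll B^{C'}Y^{3/4}$ for a constant $C'$.

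Let $h$ be the least integer with $Y:=z^h\ge B^{4(C+C')}$. As $z\le B$, we have $h\log z\ll L$. Write $(\sum_{\fp\in\PP}\psi(\fp))^h=\sum_{\Nm\fn\le Y}c(\fn)b_\psi(\fn)$, where $\sum c(\fn)^2\le h!P^h$. By duality,
$$|\Psi|(P/L)^{2h}\ll h!P^h\max_\psi\sum_{\psi'}|J(\psi,\psi')|\ll h!P^hz^hL^{n^2}.$$
Since $h\ll L$ and $z/P\ll L$, this gives $|\Psi|\le L^{O(h)}\le B^{O(1/A)}$.
\end{proof}

\subsubsection{Free vectors}
Let $v_1,\dots,v_j\in\Omega'$. We say that $v_1$ is \emph{free over} $v_2,\dots,v_j$ if, for every normal subgroup $H\ne G$, the primes that divide $\fm_H(v_1)$ but not $\fm(v_2)\cdots\fm(v_j)$ have a product of norm at least $X^\eta$. It is then free over every subfamily. By proposition \ref{prop:ram}(a), every $v_1$ is free over the empty family, and if $v_1$ is not free over $v_2,\dots,v_j$, then
\begin{equation}\label{eq:notfree}
\Nm\gcd\bigl(\fm(v_1),\,\fm(v_2)\cdots\fm(v_j)\bigr)\ge X^{1-2\eta}.
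\end{equation}

\begin{lemma}\label{lem:indep}
Fix $m\ge1$. There is a constant $A\ge3$ such that, for large $B$ and $z\ge L^A$, some set $\Omega''\subset\Omega'$ with $|\Omega\setminus\Omega''|\le2X^{1-c_1}$ has the following property. If $1\le j\le2m$, if $v_1,\dots,v_j\in\Omega''$ and if $v_1$ is free over $v_2,\dots,v_j$, then for every $\CC$,
$$\Ee_{\fp\in\PP}\,f_{\fp,\CC}(v_1)\cdots f_{\fp,\CC}(v_j)\ll L^{-1/2}.$$
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of characters of $G$ induced from non-trivial linear characters of cyclic subgroups. They have mean zero. A class function orthogonal to all of them is constant on each cyclic subgroup, by Frobenius reciprocity, and so is constant. Hence $\theta_\CC$ is a linear combination of elements of $\mathcal M$.

Consider the $O(X^{2m})$ characters
$$\psi=(\psi_1\circ\phi_{v_1})\cdots(\psi_j\circ\phi_{v_j})\qquad(1\le j\le2m,\ \psi_l\in\mathcal M,\ v_l\in\Omega'),$$
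with $E_\psi=F_{v_1}\cdots F_{v_j}$. They are sums of monomial characters, by Mackey's formula, and $\Nm d_{E_\psi/k}\le B^{O(1)}$. Among those that satisfy \eqref{eq:exceptional}, choose a maximal pairwise orthogonal family $\Psi$. By lemma \ref{lem:sieve} we have $|\Psi|\le X^{\eta/2}$ for a suitable $A\geq3$. Remove from $\Omega'$ the vectors $v$ such that $\Nm\gcd(\fm(v),d_{E_{\psi'}/k})\ge X^\eta$ for some $\psi'\in\Psi$. There are at most $X^{1-\eta/2+o(1)}$ of them, by proposition \ref{prop:ram}(b). Let $\Omega''$ be the remaining set.

Let $v_1,\dots,v_j$ be as in the statement. We claim that no character $\psi$ formed from them satisfies \eqref{eq:exceptional}. Otherwise, by maximality, $\psi$ shares an irreducible constituent $\rho$ with some $\psi'\in\Psi$.

Put $E'=F_{v_2}\cdots F_{v_j}$. By freeness, every non-trivial Galois subextension of $F_{v_1}/k$ ramifies at a prime that is unramified in $E'$. So $F_{v_1}\cap E'=k$ and $\Gal(E_\psi/k)=G\times\Gal(E'/k)$. Thus $\rho=\rho_1\otimes\rho'$, where $\rho_1$ is a constituent of $\psi_1$ and is therefore non-trivial. Let $H=\ker\rho_1$. Every prime that divides $\fm_H(v_1)$ and is unramified in $E'$ is ramified in $\rho$, and hence in $E_{\psi'}$. The product of these primes has norm at least $X^\eta$, which contradicts $v_1\in\Omega''$. This proves the claim.

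The lemma follows from the claim and \eqref{eq:ftheta}. Indeed the primes of $\PP$ have norm greater than $L$, only $O(L)$ of them divide $\prod_l\Phi(v_l)$, and $P\ge L^2$.
\end{proof}

\subsection{Third part: proof of theorem \ref{thm:spec}(b)}
Fix $m$ with $\eta m/8\ge|G|/\eta+2$, and take $A$ and $\Omega''$ from lemma \ref{lem:indep}.

\subsubsection{A high moment}
Let $\fp_1,\dots,\fp_s$ be independent and uniformly distributed in $\PP$. Fix a data on $\cS$, and non-empty unions of classes $\CC_1,\dots,\CC_s$ such that
$$\chi':=\prod_i\frac{|\CC_i|}{|G|}\ge X^{3\eta-1}.$$
Put $f_i=f_{\fp_i,\CC_i}$, and write $W=\prod_i(1+f_i)=W^\flat+W^\sharp$, where $W^\flat$ collects the products $\prod_{i\in U}f_i$ with $|U|\le\gamma L$. Then $|W^\flat|\le\Theta$ and
\begin{equation}\label{eq:Wbound}
0\le W\le\frac{(1+O(L^{-1/2}))^s}{\chi'}=\frac{X^{o(1)}}{\chi'},\qquad|W^\sharp|\le W+\Theta\le X^{1-3\eta+o(1)}.
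\end{equation}
We show that the real random variable $\Xi=X^{-1}\sum_{v\in\Omega''}W_0(v)W^\sharp(v)$ satisfies
\begin{equation}\label{eq:moment}
\Ee\,\Xi^{2m}\le X^{-\eta m/8+o(1)},
\end{equation}
where the expectation is over the $\fp_i$. We start from
$$\Ee\,\Xi^{2m}\le X^{-2m+o(1)}\sum_{v_1,\dots,v_{2m}\in\Omega''}\Bigl|\Ee\prod_lW^\sharp(v_l)\Bigr| .$$

\emph{Tuples in which some $v_l$ is free over all the others.} Expanding each factor gives
$$\Ee\prod_{l'}W^\sharp(v_{l'})=\sum_{U_1,\dots,U_{2m}}\ \prod_{i=1}^s\ \Ee_{\fp\in\PP}\prod_{l':\,i\in U_{l'}}f_{\fp,\CC_i}(v_{l'}),$$
where every $U_{l'}$ has more than $\gamma L$ elements. Each inner average has modulus at most $K^{2m}$. For $i\in U_l$ it is $O(L^{-1/2})$, by lemma \ref{lem:indep}. The whole expression is therefore at most $e^{O(L)}L^{-\gamma L/2}$ in modulus, which is smaller than any fixed power of $X$. These tuples are negligible.

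\emph{The other tuples.} Given such a tuple, build a set $I$ of indices as follows. For $l=1,\dots,2m$ in turn, put $l$ in $I$ if $v_l$ is free over the vectors whose indices are already in $I$. Let $\nu=2m-|I|$. In every non-empty subset of $I$, the last vector is free over the others. So lemma \ref{lem:indep} gives, for each $I'\subset I$,
$$\Ee\prod_{l\in I'}W(v_l)=\prod_{i=1}^s\Ee_{\fp\in\PP}\prod_{l\in I'}(1+f_{\fp,\CC_i}(v_l))\le(1+O(L^{-1/2}))^s=X^{o(1)}.$$
Use $|W^\sharp|\le W+\Theta$ for $l\in I$, and the last bound of \eqref{eq:Wbound} for $l\notin I$. We get
\begin{equation}\label{eq:weight}
\Ee\prod_l|W^\sharp(v_l)|\le\Theta^{2m}X^{(1-3\eta)\nu+o(1)}.
\end{equation}
We now count these tuples in two ways.

Choose the $v_l$ in order. By \eqref{eq:notfree} and proposition \ref{prop:ram}(b), there are at most $X^{2\eta+o(1)}$ choices at each index outside $I$. So at most $X^{2m-(1-2\eta)\nu+o(1)}$ tuples have a given $\nu$. By \eqref{eq:weight}, those with $\nu\ge m/6$ contribute at most $\Theta^{2m}X^{-\eta m/6+o(1)}$ to the moment.

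For the second count, recall that no $v_l$ is free over all the others. By \eqref{eq:notfree}, each $\fm(v_l)$ shares a factor of norm at least $X^{1/3}$ with $\prod_{l'<l}\fm(v_{l'})$ or with $\prod_{l'>l}\fm(v_{l'})$. After reversing the order if necessary, the first case holds for at least $m$ indices. At each of them, proposition \ref{prop:ram}(b) leaves at most $X^{2/3+o(1)}$ choices for $v_l$. So there are at most $X^{2m-m/3+o(1)}$ tuples in all. By \eqref{eq:weight}, those with $\nu<m/6$ contribute at most $\Theta^{2m}X^{-m/6+o(1)}$.

By \eqref{eq:Theta} we have $\Theta^{2m}\le X^{\eta m/120}$, and \eqref{eq:moment} follows.

\subsubsection{Conclusion}
There are at most $2^{|G|(s+|\cS|)}\le X^{|G|/\eta}$ choices for the $\CC_i$ and the data on $\cS$. By \eqref{eq:moment} and Markov's inequality, $|\Xi|\le1/4$ holds for all the choices with $\chi'\geq X^{3\eta-1}$ at once, except with probability at most $1/X$. Since $s^2=o(P)$, the $\fp_i$ are distinct with probability at least $1/2$. Conditionally on this, they form a uniformly random $s$-element subset $S$ of $\PP$.

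Discard the resulting proportion at most $2/X$ of the sets $S$, together with the exceptions to proposition \ref{prop:low}. Let $S$ be one of the remaining sets, and let $\FF$ be a data on $\cS\cup S$ with $\chi(\FF)\ge X^{3\eta-1}$. Then $\chi'\ge\chi(\FF)$, and
\begin{align*}
\frac1X\sum_{v\in\Omega''}W_0W&=\Ee_{v\in\Omega}\,W_0W^\flat-\frac1X\sum_{v\in\Omega\setminus\Omega''}W_0W^\flat+\Xi\\
&\ge1-o(1)-X^{-c_1+o(1)}\Theta-\tfrac14\ \ge\ \tfrac12 .
\end{align*}
By \eqref{eq:Wbound}, at least $\chi(\FF)X^{1-o(1)}$ vectors of $\Omega''$ realize $\FF$. Proposition \ref{prop:ram} then gives $n(B,\FF)\ge\chi(\FF)X^{1-\eta-o(1)}$. \qed

\section{Proof of proposition \ref{prop:twist}}\label{sec:twist}

In this section the implied constants depend only on $k$ and $G$.

\subsection{Twisting by Kummer classes}
The $\ell$-torsion of the centre of a non-trivial normal $\ell$-subgroup is a non-trivial elementary abelian normal subgroup $V$ of $G$. Let $\Gabs_k$ act on $V$ by conjugation through $\phi$. For each cocycle $\xi:\Gabs_k\to V$, the product $\xi\phi$ is a homomorphism to $G$. Cohomologous cocycles give conjugate homomorphisms.

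Put $\widetilde E=E(\mu_\ell)$. Its degree $n$ over $\Qq$ is bounded, and its absolute discriminant $\widetilde d$ satisfies $|\widetilde d|\le y^{O(\eta)}$. Fix an embedding $\mu_\ell\to V$. A non-zero integer $\beta$ of $\widetilde E$ has a Kummer character $\lambda_\beta:\Gabs_{\widetilde E}\to\mu_\ell\to V$. Let $\xi_\beta$ be a cocycle representing its corestriction to $k$, and put $\phi_\beta=\xi_\beta\phi$. Write $\Nm\beta=|\Nm_{\widetilde E/\Qq}\beta|$. We need three facts.

(i) If $\beta$ is an $\ell$-th power at every prime above $\Sigma$, then $\xi_\beta$ is a coboundary on each decomposition group at $\Sigma$, by the double coset formula. So $\phi_\beta$ is unramified on $\Sigma$, with the same Frobenius classes as $\phi$. By Jordan's lemma it is onto.

(ii) On $\Gabs_{\widetilde E}$, the morphism $\phi_\beta$ is the sum of the conjugates of $\lambda_\beta$ under $\Gal(\widetilde E/k)$. If $\fp\nmid\ell\widetilde d$, the image of inertia at $\fp$ is therefore a cyclic subgroup of $V$, and it is trivial unless $\fp\mid\Nm_{\widetilde E/k}\beta$. So the field $E_\beta$ cut out by $\phi_\beta$ satisfies
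$$\Nm d_{E_\beta/k}\le y^{O(\eta)}(\Nm\beta)^{1/a_\ell(G)}.$$

(iii) Let $p\nmid\ell\widetilde d$ be a rational prime that divides $\Nm\beta$ exactly once. Then $\beta$ has a single prime factor $w$ above $p$, of degree one and multiplicity one. The conjugates of $w$ under $\Gal(\widetilde E/k)$ are distinct, so exactly one conjugate of $\lambda_\beta$ is ramified at $w$. Hence $p\mid\Nm d_{E_\beta/k}$.

\subsection{Counting the twists}
Define $Z$ by $Z^\ell=y^{a_\ell(G)-C_1\eta}$, where the constant $C_1$ is chosen, using (ii), so that $\Nm\beta\le Z^\ell$ implies $\Nm d_{E_\beta/k}\le y$. By the counting form of Minkowski's theorem, at least $Zy^{-O(\eta)}$ non-zero integers of $\widetilde E$ have all their conjugates of modulus at most $Z^{1/n}$.

The product of the groups $\widetilde E_w^\times/\widetilde E_w^{\times\ell}$, over the primes $w$ above $\Sigma$, has order $e^{O(|\Sigma|)}\le y^{O(\eta)}$. So a set $\mathcal B$ of at least $Zy^{-O(\eta)}$ of these integers has a single image in that product. There are at least $Z^\ell y^{-C_2\eta}$ tuples $(\beta_1,\dots,\beta_\ell)\in\mathcal B^\ell$, for a constant $C_2\ge1$. For each of them, $\beta=\beta_1\cdots\beta_\ell$ satisfies the hypothesis of (i), and $\Nm\beta\le Z^\ell$.

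A given value of $\Nm\beta$ comes from at most $y^{o(1)}$ tuples, uniformly in $\widetilde E$. Indeed the divisor bound leaves $y^{o(1)}$ choices for the ideals $(\beta_i)$. Two generators in $\mathcal B$ of the same ideal differ by a unit whose conjugates have moduli in $[1/Z,Z]$. There are $O((\log Z)^n)$ such units, because a cube of side $1$ in the logarithmic space contains $O(1)$ units of any field of bounded degree.

Write $\Nm\beta=n_1n_2$, where $n_1$ is the product of the primes that divide $\Nm\beta$ exactly once. Only $O(Z^\ell y^{-3C_2\eta/2})$ integers up to $Z^\ell$ have squarefull part greater than $y^{3C_2\eta}$. So at least half of the tuples have $n_2\le y^{3C_2\eta}$. By (iii), $n_1$ divides $\ell\widetilde d\,\Nm d_{E_\beta/k}$, so the field $E_\beta$ determines $n_1$ up to $y^{o(1)}$ choices. Each field therefore comes from at most $y^{3C_2\eta+o(1)}$ of these tuples. We obtain at least $Z^\ell y^{-5C_2\eta}$ distinct fields, which proves the proposition with $C=C_1+5C_2$. \qed

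\end{document}
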